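\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cip}{\ensuremath{\mathrm{CIP}}}
\newcommand{\cipi}{\ensuremath{\mathrm{CIP}_\infty}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Approximating Sparse Covering Integer Programs\\ Below the Greedy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covering integer program asks to minimize $\ip cx$ over $x\in\mathbb Z_{\ge0}^n$ subject to $Ax\ge b$ and $x\le d$, where all data are nonnegative. When each column of $A$ has at most $\Delta$ nonzeros, Chekuri and Quanrud obtained the approximation ratio $\ln\Delta+\ln\ln\Delta+O(1)$. We give a randomized polynomial-time algorithm with ratio
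\[
\ln\Delta-\ln\ln\ln\Delta+O(\ln\ln\ln\ln\Delta).
\]
Without the constraints $x\le d$, one may take $\Delta$ to be the largest column sum of the normalized matrix. The bound is new even for Set Cover with sets of size at most $\Delta$. There the greedy ratio $H_\Delta$ had been improved only by a constant for unit costs, and only by $o(1)$ for general costs.

There are two ingredients. First, a small family of valid inequalities lets us reduce the general problem to Set Cover with a constant additive loss. Second, we prove that randomized rounding for Set Cover can stop early, because the greedy algorithm covers what is left much more cheaply than its worst-case bound suggests.
\end{abstract}

\section{Introduction}

Set Cover and many of its capacitated variants are instances of the covering integer program
\begin{equation*}
\text{minimize }\ip cx\ \text{ over }x\in\mathbb Z_{\ge0}^n\ \text{ s.t. }Ax\ge b\text{ and }x\le d, \tag{CIP}
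\end{equation*}
with nonnegative rational data. We write $\cipi$ for the case $d=\infty$. We assume that the program is feasible, and denote its value by $\OPT$. By scaling rows and truncating entries we may take $b=\mathbf 1$, $A\in[0,1]^{m\times n}$, and $d$ integral. Let $\Delta_0$ be the largest number of nonzeros in a column of $A$, and let $\Delta_1\le\Delta_0$ be the largest column sum.

Set Cover is the case $A\in\{0,1\}^{m\times n}$, where both parameters equal the largest set size $k$. The greedy algorithm has ratio $H_k=1+\frac12+\dots+\frac1k$, and $H_k$ also bounds the integrality gap of the natural LP \cite{Joh,Lov,Chv}. For unit costs, a long series of papers lowered the ratio to $H_k-\frac12$ \cite{DF} and eventually to about $H_k-0.64$ for large $k$ \cite{FY}. For general costs, Hassin and Levin \cite{HL} were the first to go below $H_k$, and Gupta, Lee and Li \cite{GLL} reached $H_k-\Omega(\log^2k/k)$. In the other direction, Trevisan \cite{Tre} showed that $\ln k-O(\ln\ln k)$ is NP-hard to achieve, under randomized reductions. Gupta, Lee and Li ask where between these bounds the truth lies.

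\paragraph{Stronger LP relaxations:}
The natural LP for \cip{} has an unbounded gap even for a single row. Carr et al.\ \cite{CFLP} repaired this with knapsack cover inequalities, and Kolliopoulos and Young \cite{KY} used these to obtain ratio $O(\log\Delta_0)$. Chen, Harris and Srinivasan \cite{CHS} obtained $\ln\Delta_0+O(\ln\ln\Delta_0)$ for \cip{} and $\ln\Delta_1+O(\ln\ln\Delta_1)$ for $\cipi$. Chekuri and Quanrud \cite{CQ} obtained
\[
\ln\Delta_0+\ln\ln\Delta_0+O(1)\quad\text{and}\quad \ln\Delta_1+\ln\ln\Delta_1+O(1),
\]
respectively, by randomized rounding followed by a separate repair of each violated row. We know of no later improvement.

\paragraph{Sparsity bounds and motivation:}
These bounds leave two questions. Does \cip{} really cost an extra $\ln\ln\Delta$ over Set Cover? And is $\ln\Delta-O(1)$ a barrier for Set Cover itself? We answer both in the negative.

\subsection{Our Results}

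Let
\[
R(\Delta)=\ln\Delta-\ln\ln\ln\Delta+C\ln\ln\ln\ln\Delta,
\]
where $C$ is a suitable absolute constant. Throughout, the argument of $R$ is assumed to exceed an absolute constant.

\begin{theorem}\label{thm:main}
There are randomized polynomial-time algorithms that always return
\begin{itemize}
\item a feasible solution of \cip, of expected cost at most $R(\Delta_0)\,\OPT$;
\item a feasible solution of $\cipi$, of expected cost at most $R(\Delta_1)\,\OPT$;
\item given $\eps\in(0,1)$, an integer vector $0\le z\le d$ with $Az\ge(1-\eps)\mathbf 1$, of expected cost at most $R(\Delta_1/\eps)\,\OPT$.
\end{itemize}
\end{theorem}

The heart of the proof is a statement about Set Cover. Put
\[
\lambda(T)=\frac{\ln T}{\lceil\ln\ln T\rceil^{22}} .
\]

\begin{theorem}\label{thm:greedy}
Let $x$ be a fractional cover of a ground set by sets $S_j$ with costs $c_j\ge0$, and let $T$ exceed an absolute constant. Pick each set independently with probability $\min\{1,Tx_j\}$, and cover the remaining elements with the greedy algorithm. The expected cost of the greedy step is
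\[
O\Big(\sum_j c_jx_j\Big(1+\frac{|S_j|\,e^{-T}}{\lambda(T)}\Big)\Big).
\]
\end{theorem}

The usual analysis gives this bound with $1$ in place of $\lambda(T)$. Taking $T=\ln k-\ln\lambda(\ln k)$ makes the greedy step cost $O(\ip cx)$, which yields the following.

\begin{corollary}\label{cor:sc}
For weighted Set Cover with sets of size at most $k$, the integrality gap of the natural LP is at most $R(k)$. A cover of expected cost at most $R(k)$ times the LP value can be found in polynomial time.
\end{corollary}

\begin{remark}
We do not close the gap to Trevisan's bound, which leaves room for a saving of order $\ln\ln\Delta$. We could neither prove nor refute such a saving. There is a heuristic reason to expect that efficient algorithms stop near $\ln\ln\ln\Delta$. Our gain comes from sets that happen to retain unusually many uncovered elements. In a random instance where each element lies in $\operatorname{polylog}k$ sets, this effect runs out once sets retain about $\ln\ln k$ elements on average. Going further resembles the apparent algorithmic barriers for random instances \cite{BrH,DW}. We prove nothing in this direction.
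\end{remark}

\begin{remark}
The improvement is asymptotic, and we have not optimized the constants. The algorithms of \cite{CQ} are deterministic and run in near-linear time. We claim neither property.
\end{remark}

\subsection{Techniques and other related work}

The outline of our algorithm follows Chekuri and Quanrud \cite{CQ}: contract, round, and alter. We also use their median argument to repair a row. The main change is that almost all violated rows are repaired together, by the greedy algorithm. The extra $\ln\ln\Delta$ in earlier analyses comes from coefficients just below $1$. We remove it with inequalities in the spirit of the dual feasible functions used in bin packing \cite{FS}.

To prove Theorem~\ref{thm:greedy}, we shift the fractional solution toward sets that retain many elements. This is cheap, since such sets are rare. It keeps each element covered provided that the luck of the sets containing it is nearly independent. Small codegrees give such independence, as they do in the nibble method \cite{FR,Kahn}. An arbitrary instance, however, may have clusters of correlated elements at each of $\ln T$ scales. We therefore shift the solution in stages, and an entropy bound supplies, in each stage, a range of scales with little clustering. The shift is a hard-core variant of size-biasing along a spine \cite{LPP}. Finding a good moment from an entropy budget is the idea behind correlation rounding \cite{Mon,RT}. The link between randomized rounding and the greedy algorithm goes back to Young \cite{You}.

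For bounds in terms of the number of elements, Slav\'{\i}k \cite{Sla} showed that unit-cost greedy has ratio $\ln m-\ln\ln m+\Theta(1)$; see also Srinivasan \cite{Sri}. These results give no such saving in terms of $k$. Berger and Holzman \cite{BH} recently determined the unit-cost integrality gap for $k=3$.

\paragraph{Organization:}
Section~\ref{sec:round} gives the algorithms and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:greedy}. Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy} and does not depend on Section~\ref{sec:round}. The appendix collects standard probabilistic facts.

\section{Randomized Rounding with Greedy Alteration}\label{sec:round}

We call the procedure of Theorem~\ref{thm:greedy} \texttt{round-and-greedy}. Its greedy step repeatedly takes a set of least cost per newly covered element. The algorithm for \cip, given in Figure~\ref{fig:alg}, uses it as a subroutine. We first describe the relaxation, then analyze one row, and then add up the costs.

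\subsection{Handling multiplicity constraints}

Let $J$ be a set of columns with finite $d_j$. Fixing these columns at their upper bounds leaves row $i$ with demand $b_i=1-\sum_{j\in J}A_{ij}d_j$. If $b_i>0$, we call $i$ a \emph{residual row}, and set $a_{ij}=\min\{1,A_{ij}/b_i\}$ for $j\notin J$ and $a_{ij}=0$ for $j\in J$. Column $j$ is \emph{large} for the row if $a_{ij}>1/2$, and \emph{small} otherwise. For each residual row we impose the knapsack cover inequality
\begin{equation}\label{eq:kc}
\sum_j a_{ij}x_j\ge1 .
\end{equation}
For each $\beta\in\{1-a_{ij}:1/2<a_{ij}<1\}$ we also impose
\begin{equation}\label{eq:cut}
\sum_{j\text{ large}}x_j+\sum_{j:\,a_{ij}>1-\beta}x_j+\sum_{j\text{ small}}\min\{1,a_{ij}/\beta\}\,x_j\ \ge\ 2 .
\end{equation}

\begin{lemma}\label{lem:lp}
Given a positive integer $\alpha$, one can find in polynomial time a vector $x\ge0$ with $\ip cx\le\OPT$ that satisfies \eqref{eq:kc} and \eqref{eq:cut} for $J=\{j:\alpha x_j\ge d_j\}$.
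\end{lemma}

\begin{proof}
We first check that a feasible integer vector satisfies both inequalities for every $J$. For \eqref{eq:kc} this is immediate. For \eqref{eq:cut}, count the copies of large columns that it uses. If there are two or more, or one with coefficient above $1-\beta$, the first two sums give $2$. If there is just one and its coefficient is at most $1-\beta$, the small columns supply at least $\beta$, so the third sum is at least $1$. If there is none, the third sum is at least $2$, since $\min\{1,a/\beta\}\ge2a$ for $a\le1/2$.

Scale $c$ to be integral. For an integer $v$, run the ellipsoid method \cite{GLS} on the polyhedron defined by $x\ge0$, $\ip cx\le v$, and the inequalities for all $J$. At a query point $x$, test $x\ge0$, the cost bound, and the polynomially many inequalities for the set $J$ defined by $x$. Stop if they all hold. In polynomial time we either stop with such a point or certify that $\OPT>v$. Binary search on $v$ completes the proof.
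\end{proof}

Let $\Delta$ be an upper bound on the column sums $\sum_i a_{ij}$. For \cip{} we take $\Delta=\Delta_0$. For $\cipi$ we have $J=\emptyset$ and take $\Delta=\Delta_1$. For the third part of Theorem~\ref{thm:main}, we discard the residual rows with $b_i\le\eps$ and take $\Delta=\Delta_1/\eps$. Set
\[
T=\lfloor\sqrt{\ln\Delta}\rfloor,\qquad \lambda=\lambda(T),\qquad \alpha=\lceil\ln\Delta-T-\ln\lambda\rceil .
\]
For large $\Delta$ we have $\alpha\ge T^2/2$ and $\Delta e^{-\alpha}\le\lambda e^T$.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\underline{\texttt{contract-round-greedy}$(A,c,d)$}
\begin{enumerate}\itemsep2pt
\item Compute $x$ and $J$ by Lemma~\ref{lem:lp}.
\item Set $z_j=d_j$ for $j\in J$. For $j\notin J$, independently round $\alpha x_j$ up or down to an integer $z_j$ with mean $\alpha x_j$.
\item For each residual row $i$ with $\sum_j a_{ij}z_j<1$, let $N_i$ be the set of large columns $j$ such that $z_j=0$ and one copy of $j$ would satisfy the row. Call the row \emph{easy} if $\sum_{j\in N_i}x_j\ge1-9/T$, and \emph{hard} otherwise.
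\item Cover the easy rows by the sets $S_j=\{i\text{ easy}:j\in N_i\}$, $j\notin J$, using \texttt{round-and-greedy} with parameter $T$ and fractional cover $x/(1-9/T)$. Let $z'$ be the indicator vector of the chosen sets.
\item For each hard row $i$, compute the vector $z^{(i)}$ of Lemma~\ref{lem:fix}.
\item Return the coordinatewise maximum of $z$, $z'$ and all the $z^{(i)}$.
\end{enumerate}
\end{minipage}}
\caption{Rounding with greedy alteration.}\label{fig:alg}
\end{figure}

\subsection{Rounding a single row}

Fix a residual row and write $a_j$ for $a_{ij}$. Let
\[
\ell=\sum_{j\text{ large}}x_j,\qquad u(\beta)=\sum_{j:\,a_j>1-\beta}x_j,\qquad \Sigma=\sum_{j\text{ small}}a_jz_j .
\]
The variable $\Sigma$ is independent of the large columns. Apply Lemma~\ref{lem:chernoff} to the small columns, once with coefficients $2a_j$ and once with coefficients $\min\{1,a_j/\beta\}$. By \eqref{eq:kc} and \eqref{eq:cut}, for every $\beta$ allowed in \eqref{eq:cut},
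\begin{equation}\label{eq:small}
\Pr[\Sigma<1]\le16\,e^{-\frac32\alpha(1-\ell)^+},\qquad
\Pr[\Sigma<\beta]\le4\,e^{-\frac34\alpha(2-\ell-u(\beta))^+}.
\end{equation}

\begin{lemma}\label{lem:unsat}
After step 2, the row is violated with probability $O(e^{-\alpha-\alpha|1-\ell|/2})$.
\end{lemma}

\begin{proof}
A violated row has at most one copy of a large column. The probability of having none is at most $e^{-\alpha\ell}$. Multiplying by the first bound in \eqref{eq:small} gives a term of the required size.

If $z_j=1$ then $\alpha x_j<2$. So the probability that there is exactly one large copy, and that it is of column $j$, is at most $\alpha x_je^{2-\alpha\ell}$. The row is then violated only if $a_j<1$ and $\Sigma<1-a_j$. Let $h(u)=e^{-\frac34\alpha(2-\ell-u)^+}$, which is nondecreasing. Listing the large columns by decreasing $a_j$ shows that
\[
\sum_{j:\,1/2<a_j<1}\alpha x_j\,h\big(u(1-a_j)\big)\le\alpha\int_0^\ell h(u)\,du\le
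\begin{cases}\frac43e^{-\frac32\alpha(1-\ell)}&\text{if }\ell\le1,\\[2pt] \frac43+2\alpha(\ell-1)&\text{if }\ell>1.\end{cases}
\]
In both cases, multiplying by $4e^{2-\alpha\ell}$ gives the required bound.
\end{proof}

A violated row is very likely to be easy.

\begin{lemma}\label{lem:hard}
The row is hard with probability $O(e^{-\alpha-2T})$.
\end{lemma}

\begin{proof}
Let $\delta=8/T$, so that $\alpha\delta/2\ge2T$. If $\ell<1-\delta$, use Lemma~\ref{lem:unsat}. Assume now that $\ell\ge1-\delta$ and that the row is violated.

If the row has one large copy, all other large columns lie in $N_i$. Their mass is at least $\ell-2/\alpha\ge1-9/T$, so the row is easy.

Suppose it has no large copy. Let $\beta\in[0,1/2)$ be the least number with $\sum_{j:\,a_j\ge1-\beta}x_j\ge1-\delta$. If $\Sigma\ge\beta$, the row is easy. Otherwise $\beta>0$, so $\beta$ is allowed in \eqref{eq:cut}, and $u(\beta)<1-\delta$ by minimality. By \eqref{eq:small}, this case has probability at most
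\[
4e^{-\alpha\ell-\frac34\alpha(1-\ell+\delta)}=4e^{-\alpha-\frac34\alpha\delta+\frac14\alpha(1-\ell)}\le4e^{-\alpha-\alpha\delta/2}. \qedhere
\]
\end{proof}

The following repair is that of \cite{CQ}, which builds on \cite{CFLP}.

\begin{lemma}\label{lem:fix}
One can compute an integer vector $0\le z^{(i)}\le\lceil4x\rceil$, supported outside $J$, with $\sum_ja_jz^{(i)}_j\ge1$ and
\[
\Pr[\text{the row is hard}]\cdot\ip c{z^{(i)}}=O(e^{-\alpha-2T})\sum_jc_ja_jx_j .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kc} there is a weighted median $\sigma\in(0,1]$, for which both $\sum_{a_j\ge\sigma}a_jx_j$ and $\sum_{a_j\le\sigma}a_jx_j$ are at least $1/2$. Minimize $\ip cv$ over vectors $v$ supported on $\{j:a_j\ge\sigma\}$, subject to $\sum_j a_jv_j\ge2$ and $0\le v\le\lceil4x\rceil$. The restriction of $4x$ is feasible, so the optimum is at most $\frac4\sigma\sum_jc_ja_jx_j$. An optimal vertex has at most one fractional coordinate. Rounding it down gives $z^{(i)}$.

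If $\sigma\ge1/10$, apply Lemma~\ref{lem:hard}. Otherwise apply Lemma~\ref{lem:chernoff} to the columns with $a_j\le\sigma$, with coefficients $a_j/\sigma$. The row is violated with probability at most $4^{1/\sigma}e^{-3\alpha/(8\sigma)}\le e^{-\alpha/(4\sigma)}$. Finally, $\sigma^{-1}e^{-\alpha/(4\sigma)}\le10e^{-5\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output satisfies every residual row that was not discarded. For $j\notin J$ we have $\alpha x_j<d_j$, so each of $\lceil\alpha x_j\rceil$, $\lceil4x_j\rceil$ and $1$ is at most $d_j$. Hence the multiplicity constraints hold.

Step 2 has expected cost at most $\alpha\ip cx$. The rounding in step 4 has expected cost at most $\frac{T}{1-9/T}\ip cx=(T+O(1))\ip cx$. A column is large for at most $2\Delta$ rows, so Lemma~\ref{lem:unsat} gives $\E|S_j|=O(\Delta e^{-\alpha})=O(\lambda e^T)$. Apply Theorem~\ref{thm:greedy} conditionally on $z$. Its bound is linear in $|S_j|$, so the greedy step has expected cost $O(\ip cx)$. By Lemma~\ref{lem:fix}, step 5 has expected cost $O(\Delta e^{-\alpha-2T})\ip cx=O(\ip cx)$.

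The ratio is therefore $\alpha+T+O(1)=\ln\Delta-\ln\lambda+O(1)$. Since $\ln T=\frac12\ln\ln\Delta+O(1)$, this is at most $R(\Delta)$.
\end{proof}

\section{Bounding the Cost of the Greedy Step}\label{sec:greedy}

This section proves Theorem~\ref{thm:greedy}. The objects constructed here serve only the analysis and are never computed. Let $L=\ln T$, $\kappa=\lceil\ln L\rceil$ and $\lambda=L/\kappa^{22}$, with $L$ sufficiently large. Sets with $x_j=0$ are ignored. For a vector $y$ we write $y(B)=\sum_{i\in B}y_i$.

\subsection{Reduction to a narrow range of costs}

Give each set an independent Poisson clock of rate $x_j$, running during $[0,T]$. As $1-e^{-Tx_j}\le\min\{1,Tx_j\}$, we can couple the clocks with the rounding so that every set whose clock rings is picked. Let $U$ consist of the elements that lie in no set that rings. It contains every element left to the greedy step.

When the greedy algorithm takes a set, divide its cost equally among the newly covered elements. Let $y_i$ be the resulting \emph{price} of $i$, with $y_i=0$ if the rounding covers $i$. An element of $B\subseteq S_j$ that is covered while $h$ elements of $B$ are still uncovered pays at most $c_j/h$. This gives Chv\'atal's bound \cite{Chv},
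\begin{equation}\label{eq:price}
y(B)\le c_jH_{|B\cap U|}\qquad\text{for all $j$ and all }B\subseteq S_j .
\end{equation}
We use nothing else about the greedy algorithm. Write $\nu_i=\sum_{j:\,i\in S_j}x_j$.

\begin{proposition}\label{prop:narrow}
Suppose that $1\le c_j\le L^2$ for all $j$ and $1/2\le\nu_i\le1$ for all $i$. Let $M_j=\sum_{i\in S_j}e^{-\nu_iT}$ and $\Phi=\sum_jc_jx_j(1+M_j/\lambda)$. Every random vector $y\ge0$ that satisfies \eqref{eq:price} has $\E\sum_iy_i=O(\Phi)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:greedy} from Proposition~\ref{prop:narrow}]
We may assume that $\nu_i=1$ for all $i$. Indeed, label each ring of $S_j$ with a uniform $u\in[0,1]$, and let it cover only those $i\in S_j$ with $u\le1/\nu_i$. This replaces $S_j$ by finitely many subsets of the same cost, with independent clocks of total rate $x_j$. It enlarges $U$, preserves \eqref{eq:price}, and does not increase the bound to be proved.

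Let $\omega_i$ be the least cost of a set containing $i$, so that $y_i\le\omega_i\mathbf 1[i\in U]$. Ignore elements with $\omega_i=0$. Put $i$ in class $h\in\mathbb Z$ if $L^h\le\omega_i<L^{h+1}$. Call $S_j$ \emph{local} to class $h$ if $L^h\le c_j<L^{h+2}$.

If the local sets give $i$ less than half of its coverage, then $\omega_i\le\frac2L\sum_{j:\,i\in S_j}c_jx_j$. All such elements together have expected price at most $\frac2L\sum_jc_jx_j|S_j|e^{-T}$.

For the other elements of class $h$, condition on the clocks of the nonlocal sets and delete the elements that these cover. After dividing costs and prices by $L^h$, Proposition~\ref{prop:narrow} applies to the local sets and the remaining elements. Moreover $\E M_j\le|S_j|e^{-T}$. Each set is local to at most two classes, so summing over $h$ proves the theorem.
\end{proof}

From now on we assume the hypotheses of Proposition~\ref{prop:narrow}. Let $P=\E|U|=\sum_ie^{-\nu_iT}$. Since $P\le2\sum_jx_jM_j\le2L\Phi$, any contribution of size $O(P/L)$ is acceptable.

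\subsection{Weights and retirement}

At time $0$ every element is \emph{live}. A live element has \emph{weight} $p_i(t)=e^{-\nu_i(T-t)}$, which is its conditional probability of lying in $U$. It stops being live in one of two ways.
\begin{itemize}
\item When a set containing it rings, it \emph{dies}, and its weight becomes $0$.
\item Whenever the live elements of some set have total weight at least $\Lambda=L^6$, they all \emph{retire}. Simultaneous cases are handled one set at a time, in a fixed order. A retired element keeps its current weight forever.
\end{itemize}
Thus each $p_i$ is a martingale, and the live weight in each set is always at most $\Lambda$. We write $p_t(B)$, or just $p(B)$, for the weight of $B$ at time $t$.

Let $B\subseteq S_j$ be a set of live elements, determined by the history $\mathcal F_t$ up to time $t$. Then $\E[|B\cap U|\mid\mathcal F_t]=p_t(B)\le\Lambda$. By \eqref{eq:price} and Jensen's inequality,
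\begin{equation}\label{eq:pay}
\E[y(B)\mid\mathcal F_t]\le c_j\min\{p_t(B),\,1+\ln(1+\Lambda)\}=c_j\min\{p_t(B),\,O(\kappa)\}.
\end{equation}

\begin{lemma}\label{lem:retire}
The elements that retire have expected total price at most $2P/L$.
\end{lemma}

\begin{proof}
Since $H_n\le2\sqrt n$, a batch of weight $M\ge\Lambda$ that retires together has conditional expected price at most $2L^2\sqrt M\le2M/L$. The expected total retired weight is at most $P$.
\end{proof}

The \emph{codegree} of two elements is $\rho(a,b)=\sum_{j:\,a,b\in S_j}x_j$. In particular $\rho(a,a)=\nu_a$. For a multiset $Q$ of elements, let $n_j(Q)$ count its live members in $S_j$. The product $\prod_{b\in Q}p_b$ grows at relative rate $\sum_jx_jn_j(Q)$, and it drops to $0$ when a set with $n_j(Q)>0$ rings. Its drift (see the appendix) is therefore $\delta_Q\prod_{b\in Q}p_b$, where
\begin{equation}\label{eq:drift}
0\le\delta_Q=\sum_jx_j\,(n_j(Q)-1)^+\le\sum_{\text{pairs $a,b$ of live members of $Q$}}\rho(a,b).
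\end{equation}
We will also condition on an event $i\in U$. This silences the clocks of the sets containing $i$ and leaves the other clocks unchanged. The drift of every product remains nonnegative, and the drift of a live $p_b$ becomes $\rho(i,b)p_b$.

\subsection{Tilting a group}

Fix the parameters
\[
\epsilon=\kappa^{-2},\qquad\theta=\kappa^3,\qquad K=\kappa^{14},\qquad w=50\kappa r^*,
\]
where $r^*$ is the largest power of two that is at most $L/\kappa^{18}$.

A \emph{stage} is a triple $(r,t_0,\varrho)$ in which $r\le r^*$ is a power of two, $0\le t_0\le T-1$, and $0<\varrho(T-t_0)\le e^{-w}$. Within a stage, $a$ and $b$ are \emph{close} if $\rho(a,b)\ge\varrho$, and \emph{far} otherwise. Every element is close to itself. We will often use that
\begin{equation}\label{eq:tiny}
r^3\varrho\,(T-t_0)\le L^{-2}.
\end{equation}
A \emph{group} for the stage is a set $G$ of elements of a single $S_j$, all live at time $t_0$, such that
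\[
p_{t_0}\big(\{b\in G:b\text{ is close to }a\}\big)\le p_{t_0}(G)/r\qquad\text{for every }a\in G.
\]
For $r=1$ this inequality always holds.

In this subsection and the next, we fix a group $G$ of weight $M=p_{t_0}(G)\ge1/L$ and condition on the history up to $t_0$. Let $\mu=\epsilon r/M\le L^2$. Let $\cQ$ be the family of subsets of $G$ that have at most $r$ members, all pairwise far. For $Q\in\cQ$ and $t\ge t_0$, define
\[
\phi_Q(t)=\frac{\prod_{b\in Q}\mu p_b(t)}{\sum_{Q'\in\cQ}\prod_{b\in Q'}\mu p_b(t_0)},\qquad F(t)=\sum_{Q\in\cQ}\phi_Q(t).
\]
The denominator is at least $1$, because $\emptyset\in\cQ$. Say that $Q\in\cQ$ is \emph{open} for $a\in G$ if $|Q|<r$ and every member of $Q$ is far from $a$. Put
\[
Z_a(t)=\sum_{Q\text{ open for }a}\phi_Q(t),\qquad\text{so that}\qquad\mu p_aZ_a=\sum_{Q\ni a}\phi_Q\le F .
\]
One should think of $Z_a$ as the coverage that $G$ supplies to $a$, and of $F$ as a budget with mean about $1$. At time $T$ a live element has $Z_a\le F/\mu$. So when $\mu$ is large, a small part of the budget pays for all the coverage.

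\begin{lemma}\label{lem:basic}
For every $a\in G$ we have $1-2\epsilon\le Z_a(t_0)\le1$. For $t\ge t_0$,
\[
\E F(t)\le1+1/L\qquad\text{and}\qquad\E\sum_{a\in G}p_a(t)Z_a(t)\le(1+1/L)M .
\]
\end{lemma}

\begin{proof}
At time $t_0$ the $\phi_Q$ form a probability distribution, in which $b\in Q$ has probability at most $\mu p_b$. Hence $Q$ contains an element close to $a$ with probability at most $\mu M/r=\epsilon$. Also $\E|Q|\le\epsilon r$, so $|Q|=r$ with probability at most $\epsilon$. This proves the first claim. By \eqref{eq:drift}, $\delta_Q\le r^2\varrho$ for $Q\in\cQ$. The other claims follow from \eqref{eq:tiny} and the identity $\mu\sum_ap_aZ_a=\sum_Q|Q|\phi_Q$.
\end{proof}

Retirement keeps these quantities from becoming too large.

\begin{lemma}\label{lem:moment}
Let $B$ be a set of elements of a single $S_j$, all live at time $t_0$. For $t\ge t_0$,
\[
\E\big(1+L^2p_t(B)\big)^{2r}\le L^{20r}.
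\]
The same bound holds conditionally on $i\in U$, if all elements of $B$ are far from $i$.
\end{lemma}

\begin{proof}
Let $X\le\Lambda$ and $Y$ be the live and retired weights in $B$, and let $V=(\Lambda+X)e^{Y/(2\Lambda)}$. Retiring weight $u$ multiplies $V$ by $\big(1-\frac u{\Lambda+X}\big)e^{u/(2\Lambda)}\le1$. The drift of $V$ is $0$, or at most $\varrho V$ under the conditioning. Hence $\E V\le4\Lambda$, which gives $\E e^{p_t(B)/(2\Lambda)}\le4\sqrt e<7$. Apply $v^{2r}\le(2r)^{2r}e^v$ to $v=(1+L^2p_t(B))/(2L^2\Lambda)$. The moment is then at most $14(4rL^2\Lambda)^{2r}\le L^{20r}$.
\end{proof}

Let $\pi_a=\mu p_aZ_a$ for live $a\in G$, and $\pi_a=0$ otherwise. We measure clustering at time $t$ by
\[
I(t)=\frac1{1+F}\sum_{a,b}\rho(a,b)\pi_a\pi_b=\frac1{1+F}\sum_jx_j\,\pi(S_j)^2 .
\]
The next lemma bounds the total clustering, however long the time interval is.

\begin{lemma}\label{lem:info}
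$\E\int_{t_0}^TI(t)\,dt=O(r\kappa)$.
\end{lemma}

\begin{proof}
When $S_j$ rings, $F$ drops by $F_j=\sum_{Q:\,n_j(Q)>0}\phi_Q$. Let $f(u)=(1+u)\ln(1+u)$. The drift of $F$ is nonnegative, $f'\ge0$, and $f''\ge1/(1+F)$ on $[0,F]$. So the drift of $f(F)$ is at least
\[
\sum_jx_j\big(f(F-F_j)-f(F)+f'(F)F_j\big)\ge\frac{\sum_jx_jF_j^2}{2(1+F)} .
\]
Since $F\le(1+L^2p(G))^r$, Jensen's inequality and Lemmas \ref{lem:basic} and \ref{lem:moment} give
\[
\E f(F(T))\le\E[1+F(T)]\cdot\ln\E\big[(1+F(T))^2\big]=O(r\kappa).
\]
Thus $\E\int\sum_jx_jF_j^2/(1+F)\,dt=O(r\kappa)$.

It remains to compare $F_j$ with $\pi(S_j)=F_j+F_j'$, where $F_j'=\sum_Q(n_j(Q)-1)^+\phi_Q$. We have $F_j'\le rF$ and $\sum_jx_jF_j'=\sum_Q\delta_Q\phi_Q\le r^2\varrho F$. Therefore
\[
I\le\frac{2\sum_jx_jF_j^2}{1+F}+2r^3\varrho F .
\]
By \eqref{eq:tiny}, the last term contributes $O(1)$.
\end{proof}

\subsection{Passing from $r$ to $2r$}\label{sec:double}

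Suppose $r<r^*$. A \emph{block} is a time interval $[T-4e^w\tau,\,T-\tau]$ with $\tau\ge1$. Assume that $K$ blocks with disjoint interiors, all after $t_0$, have been set aside. Choose one of them uniformly at random. Then choose $t_1$ uniformly from $[T-2\tau,T-\tau]$, and let $\varrho_1=1/(2e^w\tau)$. These choices are independent of the clocks, and all groups of the stage share them. The triple $(2r,t_1,\varrho_1)$ is a stage, and Lemma~\ref{lem:info} gives
\begin{equation}\label{eq:block}
\E\int_{\text{block}}I(t)\,dt=O(r\kappa/K).
\end{equation}

Call $Z_a(t)$ the \emph{holding} of a live element $a\in G$. The following rules dispose of each holding by time $t_1$. Each part of it becomes \emph{credit}, becomes \emph{loss}, or passes to a new group. The rules do not change the processes $\phi_Q$.
\begin{enumerate}
\item[(R1)] At the start of the block, every live $a$ with $Z_a\le(1+F)/\theta$ turns its holding into credit. The other live elements of $G$ become \emph{active}.
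\item[(R2)] An element stops being active when it dies, retires, or first has $Z_a\le\epsilon(1+F)/\theta$. If the last happens by time $t_1$, its holding becomes loss.
\item[(R3)] At time $t_1$, each $Q\in\cQ$ defines a \emph{child} $G_Q$, consisting of the active elements for which $Q$ is open. The child has \emph{multiplier} $\phi_Q(t_1)$. The holding of an active element is split among the children that contain it, each receiving its multiplier.
\item[(R4)] Remove from $G_Q$, simultaneously, every $a$ with
\[
p\big(\{b\in G_Q:\rho(a,b)\ge\varrho_1\}\big)>\epsilon M/(2r).
\]
If the rest of $G_Q$ weighs less than $\epsilon M$, remove it too. The removed shares become loss.
\end{enumerate}
By (R4), each nonempty child is a group for the new stage. A loss of amount $u$, incurred by $a$ at time $t$, is said to have \emph{weight} $u\,p_a(t)$.

\begin{lemma}\label{lem:double}
The losses in (R2) and (R4) have expected total weight $O(\epsilon M)$.
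\end{lemma}

\begin{proof}
For this proof, let the notion of being active continue to the end of the block, so that it does not depend on $t_1$. An active element satisfies
\begin{equation}\label{eq:active}
1+F\le\frac\theta\epsilon Z_a .
\end{equation}

\emph{Losses in (R2).} For each $a$ that becomes active, follow $X_a=p_a(1+F)$ until $a$ stops being active or the block ends. The weight of a loss by $a$ is at most $\epsilon/\theta$ times the final value of $X_a$. At the start of the block, $\E\sum_aX_a\le\theta\,\E\sum_ap_aZ_a\le2\theta M$. By \eqref{eq:drift}, the drift of $X_a$ is at most $p_a\big(r^2\varrho F+\sum_b\rho(a,b)\pi_b\big)$. Summing over active $a$ and using \eqref{eq:active}, the total drift is at most
\[
\frac\theta\epsilon\Big(r^2\varrho\sum_ap_aZ_a+\frac I\mu\Big).
\]
By \eqref{eq:tiny} and \eqref{eq:block}, the expected weight lost is at most
\[
2\epsilon M+2M/L^2+O\big(r\kappa/(\mu K)\big)=O(\epsilon M).
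\]

\emph{Losses in (R4).} Let $Z_{ab}$ be the sum of $\phi_Q$ over the $Q$ that are open for both $a$ and $b$. We allow $a=b$. For a fixed block, define
\[
g_{ab}(t)=\E\big[p_ap_bZ_{ab}\,\mathbf 1[\text{$a$ and $b$ are active}]\big].
\]
By \eqref{eq:active}, active elements satisfy $Z_{ab}\le Z_a\le\frac\theta\epsilon\cdot\frac{Z_aZ_b}{1+F}$. Hence
\begin{equation}\label{eq:pairs}
\sum_{a,b}\rho(a,b)\,g_{ab}(t)\le\frac\theta{\epsilon\mu^2}\,\E I(t).
\end{equation}
We claim that whenever $\rho=\rho(a,b)\ge\varrho_1$,
\begin{equation}\label{eq:transfer}
\E_{t_1}\,g_{ab}(t_1)\le3\rho\int_{\text{block}}g_{ab}(t)\,dt .
\end{equation}
If $\rho\ge1/\tau$, this holds because $t_1$ has density $1/\tau$. Suppose $\rho<1/\tau$. By \eqref{eq:drift}, the relative drift of $p_ap_bZ_{ab}$ is at most $\rho+r^2\varrho$, and the indicator in $g_{ab}$ can only decrease. The interval $[t_1-1/\rho,t_1]$ lies in the block, since $2\tau+1/\varrho_1\le4e^w\tau$. For each $t$ in this interval, \eqref{eq:tiny} gives $g_{ab}(t_1)\le3g_{ab}(t)$. Averaging over $t$ proves \eqref{eq:transfer}.

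By Markov's inequality, the first removal in (R4) loses weight at most $\frac{2r}{\epsilon M}\sum p_ap_bZ_{ab}$. Here the sum is over active $a,b$ with $\rho(a,b)\ge\varrho_1$, at time $t_1$. By \eqref{eq:transfer}, \eqref{eq:pairs} and \eqref{eq:block}, its expectation is
\[
O\Big(\frac r{\epsilon M}\cdot\frac\theta{\epsilon\mu^2}\cdot\frac{r\kappa}K\Big)=O\Big(\frac{\theta\kappa}{\epsilon^4K}\,M\Big)=O(\epsilon M).
\]
The second removal loses weight at most $\epsilon MF(t_1)$, which has mean at most $2\epsilon M$.
\end{proof}

\subsection{Putting things together}

We make $5\kappa$ \emph{passes}. Each pass goes through the at most $2\kappa$ stages $r=1,2,4,\dots,r^*$. Starting at time $0$, lay out $10\kappa^2K$ consecutive blocks. They end by time $T-1$, because
\[
10\kappa^2K\ln(4e^w)\le520L/\kappa\le L .
\]
Allot $K$ consecutive blocks to each stage of each pass, in order.

A pass receives a set $W$ of \emph{waiting} elements. In the first pass all elements wait. The first stage starts at the beginning $t_0$ of the first block of the pass, with $\varrho=e^{-w}/(T-t_0)$. For each $j$, the live elements of $S_j\cap W$ form a group with multiplier $x_j$. In any stage, a group $G$ with multiplier $\xi_G$ is treated as follows.
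\begin{itemize}
\item If its weight is below $1/L$, each member receives credit $\xi_G$, and the group ends.
\item Otherwise, each member $a$ incurs loss $\xi_G(1-Z_a(t_0))$ and keeps the holding $\xi_GZ_a(t)$.
\begin{itemize}
\item If $r<r^*$, apply (R1)--(R4), with all credits, losses and multipliers scaled by $\xi_G$. The children are the groups of the next stage.
\item If $r=r^*$, each element that is live at time $T$ then turns its holding into credit.
\end{itemize}
\end{itemize}
Let $s_i$ be the total credit of $i$ in the pass. Let $W'$ consist of the elements that are live at the start of the last stage and whose total loss in the pass exceeds $1/8$. All losses have been incurred by that time, so $W'$ is known before the next pass begins. It is the waiting set of that pass.

\begin{lemma}\label{lem:pass}
In each pass, $\E\,p(W')\le\frac12\E\,p(W)$ and $\E\sum_is_iy_i=O(\Phi/\kappa)$.
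\end{lemma}

\begin{proof}
As the weights are martingales, $\E\,p(W)$ can be evaluated at any time after $W$ is known, and likewise for $W'$. Let $M_G$ be the weight of a group at the start of its stage. Apply Lemma~\ref{lem:basic} once per stage, and note that $(1+1/L)^{2\kappa}\le2$. In each stage, the groups descending from $S_j$ then satisfy
\begin{equation}\label{eq:totals}
\E\sum_G\xi_G\le2x_j,\qquad\E\sum_G\xi_GM_G\le2x_j\,\E\,p(S_j\cap W)\le2x_jM_j .
\end{equation}
By Lemmas \ref{lem:basic} and \ref{lem:double}, the losses of a group have expected weight $O(\epsilon\xi_GM_G)$. Since $\nu_i\le1$, the losses of the whole pass have expected weight $O(\epsilon\kappa)\,\E\,p(W)\le\frac1{16}\E\,p(W)$. By the martingale property, $\E\,p(W')$ is at most $8$ times this.

Next we use \eqref{eq:pay} to bound the contribution of a group $G$ descending from $S_j$ to $\E\sum_is_iy_i$. A group of weight below $1/L$ contributes at most $\xi_Gc_j/L$. Credits under (R1) are each at most $\xi_G(1+F)/\theta$, and so contribute $O(\xi_Gc_j\kappa/\theta)$. Credits at time $T$ are each at most $\xi_GF(T)/\mu$, and so contribute $O(\xi_Gc_j\kappa M_G/(\epsilon r^*))$. By \eqref{eq:totals}, the total over all stages is
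\[
O\Big(\frac\kappa L+\frac{\kappa^2}\theta\Big)\sum_jc_jx_j+O\Big(\frac{\kappa^3}{r^*}\Big)\sum_jc_jx_jM_j=O(\Phi/\kappa). \qedhere
\]
\end{proof}

It remains to show that the random fluctuations of the holdings do not starve any element.

\begin{lemma}\label{lem:conc}
Fix a pass and an element $i$. Conditionally on $i\in U$, the probability that $i\in W\setminus W'$, $i$ never retires, and $s_i<1/4$ is at most $64L^{-5}$.
\end{lemma}

\begin{proof}
Condition also on the history before the pass, assuming that $i$ is then live and waiting, and on all the random blocks and times. Let $D(t)$ be the sum of the credits, losses and current holdings of $i$ in this pass, stopped if $i$ retires. Initially $D=\nu_i\ge1/2$. The rules only move amounts between these categories, and holdings have nonnegative drift. So $D$ is at least $1/2$ plus a martingale of mean zero. We bound the variance of this martingale.

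Consider a stage $(r,t_0,\varrho)$. For each $j$ with $i\in S_j$, let
\[
\zeta_j(t)=\frac1{x_j}\sum_G\xi_G\,Z_{G,i}(t).
\]
The sum is over the groups of this stage that descend from $S_j$, contain $i$, and have weight at least $1/L$, and $Z_{G,i}$ is the process $Z_i$ of the group $G$. Let $B$ consist of the elements of $S_j$ that are live at $t_0$ and far from $i$. Then $Z_{G,i}(t)\le(1+L^2p_t(B))^r$ for each of these groups. The sum of their multipliers is at most $x_j$ in the first stage. In a later stage it is at most $x_j$ times the final value of $\zeta_j$ in the previous stage. Applying Lemma~\ref{lem:moment} once per stage gives
\[
\E\,\zeta_j(t)^2\le L^{20(1+2+4+\dots+r)}\le L^{40r^*}.
\]

Let $q_{jj'}$ be the current weight of the live elements of $S_j\cap S_{j'}$ that are far from $i$. If $Q$ is open for $i$, then so is $Q\setminus\{b\}$. Hence the open sets containing a given $b$ contribute at most $L^2p_bZ_{G,i}$ to $Z_{G,i}$. So when $S_{j'}$ rings, $D$ drops by at most
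\[
\psi_{j'}=L^2\sum_{j:\,i\in S_j}x_j\zeta_j\,q_{jj'} .
\]
The bound on the live weight of a set gives
\[
\sum_{j:\,i\in S_j}x_jq_{jj'}=\sum_{\substack{b\in S_{j'}\text{ live}\\ \text{and far from }i}}\rho(i,b)p_b\le\varrho\Lambda,
\qquad
\sum_{j'}x_{j'}q_{jj'}\le\sum_{b\in S_j\text{ live}}\nu_bp_b\le\Lambda .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{j'}x_{j'}\psi_{j'}^2\le L^4\varrho\Lambda\sum_{j'}x_{j'}\sum_{j:\,i\in S_j}x_j\zeta_j^2q_{jj'}\le L^4\varrho\Lambda^2\sum_{j:\,i\in S_j}x_j\zeta_j^2 .
\]
Since $\varrho(T-t_0)\le e^{-w}\le L^{-50r^*}$, the variance accumulated over all stages is at most $2\kappa L^{16-10r^*}\le L^{-5}$. By Chebyshev's inequality, $D(T)<3/8$ has probability at most $64L^{-5}$. If $i$ never retires and $i\notin W'$, then $s_i\ge D(T)-1/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Every price satisfies $y_i\le L^2\mathbf 1[i\in U]$. Each element of $U$ is of one of four kinds.
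\begin{itemize}
\item It retires. These elements contribute at most $2P/L$, by Lemma~\ref{lem:retire}.
\item It never retires, and still waits after the last pass. These contribute at most $L^22^{-5\kappa}P\le P/L$, by Lemma~\ref{lem:pass}.
\item It never retires, and leaves the waiting set in a pass where $s_i<1/4$. These contribute at most $5\kappa\cdot L^2\cdot64L^{-5}P\le P/L$, by Lemma~\ref{lem:conc}.
\item It has $s_i\ge1/4$ in some pass. These contribute at most $4\cdot5\kappa\cdot O(\Phi/\kappa)$, by Lemma~\ref{lem:pass}.
\end{itemize}
Since $P/L\le2\Phi$, the total is $O(\Phi)$.
\end{proof}

\appendix
\section{Chernoff inequality and drift}

\begin{lemma}\label{lem:chernoff}
Let the $z_j$ be obtained by rounding $\alpha x_j$ as in step 2 of Figure~\ref{fig:alg}, and let $g_j\in[0,1]$. For every $h$,
\[
\Pr\Big[\sum_jg_jz_j<h\Big]\le4^h\exp\Big(-\frac34\alpha\sum_jg_jx_j\Big).
\]
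\end{lemma}

\begin{proof}
Each $z_j$ is a sum of independent Bernoulli variables, some of them constant, with total mean $\alpha x_j$. A Bernoulli variable $X$ of mean $q$ satisfies $\E\,4^{-gX}=1-q(1-4^{-g})\le e^{-3qg/4}$ for $g\in[0,1]$. Apply Markov's inequality to $4^{-\sum_jg_jz_j}$.
\end{proof}

We also use the following standard facts about compensated Poisson integrals \cite{Bre}. Let $X$ be a bounded adapted process that is continuous and piecewise smooth between rings, and that jumps by a predictable amount $X_j$ when clock $j$ rings. Its \emph{drift} is $X'+\sum_jx_jX_j$, where $X'$ is the time derivative. Then $X$ minus the integral of its drift is a martingale, with variance $\E\int\sum_jx_jX_j^2\,dt$. If $X\ge0$ has drift at most $\delta X$, then $e^{-\delta t}X$ is a supermartingale. This remains true if $X$ has additional downward jumps. For a fixed instance, all processes in Section~\ref{sec:greedy} are bounded.

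\end{document}
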